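\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{fullpage}

\titlelabel{\thetitle.\quad}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\numberwithin{equation}{section}
\setenumerate{label={(\arabic*)}}

\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Mod}{\mbox{-Mod}}

\begin{document}

\title{Precovering classes and completeness of cotorsion pairs\\ for modules and quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Wakamatsu's Lemma, a covering class of modules which contains the projectives and is closed under extensions is the left half of a complete cotorsion pair. We determine what remains of this for precovering classes. A precovering class closed under extensions and direct summands is closed under filtrations indexed by any well-founded poset which is a countable union of antichains, and no other well-founded poset has this property. We deduce that every set of modules lies in a smallest such class, and we describe it. We then show, in ZFC, that every ring which is not left perfect has a resolving precovering class of flat modules which is closed under direct summands but is not special precovering. For representations of a finite connected quiver over a field, Wakamatsu's Lemma extends to precovering classes if and only if the quiver is Dynkin.
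\end{abstract}

\section{Introduction}

Let $\A$ be a class of modules over a ring $R$, which contains the projective modules and is closed under extensions and direct summands. Such a class may provide approximations in three senses:
\begin{enumerate}[label=(\roman*)]
\item $\A$ is covering.
\item $\A$ is special precovering, that is, $(\A,\A^\perp)$ is a complete cotorsion pair.
\item $\A$ is precovering.
\end{enumerate}
Condition (iii) suffices for relative resolutions, while (ii) is needed for abelian model structures. Wakamatsu's Lemma gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. For finitely generated modules over an Artin algebra the three conditions are equivalent, a fact on which the theory of Auslander and Reiten \cite{AR91} rests. For arbitrary modules (ii) is weaker than (i), as the projective modules show. In this paper we decide whether (iii) implies (ii).

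The question belongs to the search for proofs of completeness which do not use a generating set. Holm and J{\o}rgensen \cite[Question 7.7]{HJ19} asked whether completeness passes from $(\A,\A^\perp)$ to the induced pair $(\Phi(\A),\Phi(\A)^\perp)$ of representations of a quiver. Odaba\c{s}{\i} \cite{Oda19} proved this for hereditary pairs and left rooted quivers, and for the infinite line quiver. Di, Li, Liang and Xu \cite{DLLX21} removed heredity in the rooted case. These results start from special approximations and produce new ones. If (iii) implied (ii), then plain precovers would be enough for all such purposes, and these are much easier to construct; see Remark \ref{phi}.

There is a reason to expect this implication. In an idempotent complete triangulated category, a precovering thick subcategory is coreflective, by a theorem of Neeman \cite{Nee10}. On the other hand, in answer to a question from \cite{FGHT13}, cotorsion pairs which have approximations but are not complete were recently found in specially constructed exact categories \cite{HZ26,RW26,WWZ26}. As far as we know, the implication has not been decided for the category of all modules over a ring.

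The paper is arranged as follows. In Section 2 we treat filtrations indexed by a well-founded poset. We call such a poset, and a filtration indexed by it, \emph{rational} if the poset has a strictly increasing map to $\Q$, or equivalently, if it is a countable union of antichains. Section 3 recalls what we need about cotorsion pairs. We call a class \emph{admissible} if it is precovering and closed under extensions and direct summands. In Section 4 we find the exact counterparts of Eklof's Lemma and of the Eklof--Trlifaj Theorem for admissible classes.

\medskip
\textbf{Theorem \ref{hull}:} Every set $\Ss$ of modules is contained in a smallest admissible class. This class consists of the direct summands of the modules with a rational $\Ss$-filtration.

\medskip
\textbf{Theorem \ref{shape}:} Let $I$ be a well-founded poset. All admissible classes, over all rings, are closed under filtrations of shape $I$ if and only if $I$ is rational.

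\medskip
Thus the mere existence of precovers forces closure under filtrations of every countable length, but not of length $\omega_1$. For filtrations indexed by Aronszajn trees, the answer is independent of ZFC. In Section 5 we prove our main result, which shows that (iii)$\Rightarrow$(ii) fails over most rings, including $\mathbb Z$.

\medskip
\textbf{Theorem \ref{perfect}:} A ring is left perfect if and only if every resolving admissible class of flat left modules is special precovering.

\medskip
The implication also fails over some finite dimensional algebras. In Section 6 we settle the case of path algebras.

\medskip
\textbf{Theorem \ref{dynkin}:} Let $Q$ be a finite connected quiver and $k$ a field. Every admissible class in $\Rep(Q,k)$ containing the projectives is special precovering if and only if $Q$ is Dynkin.

\medskip
We also show there that, over a hereditary ring, closure under filtrations is the only difference between (ii) and (iii), and that Neeman's theorem has no analogue for co-t-structures, even in $\mathbf D(\mathbb Z)$.

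Several of our tools have precedents. Filtrations indexed by posets are the module version of the good colimits of \cite{MRV14}, and are close to the Hill Lemma \cite{GT12}. Our absorbing morphisms come from ideal approximation theory, where extensions are related to products of ideals \cite{FGHT13,FH16}. Factoring a morphism of an idempotent ideal along the rationals is a familiar device from the study of the transfinite radical. The module $T$ of Section 5 is a tree module as in \cite{ST14,Sar18}. \v{S}aroch used these modules to prove that, over a non-perfect ring, the flat Mittag-Leffler modules are not precovering, although they are closed under filtrations. Our classes behave in the opposite way, and we detect this by a Baire category argument.

The dual implication, for preenveloping classes, fails for a different reason. Definable classes are preenveloping, and the definable class dual to Bazzoni's cotilting class not of cofinite type \cite{Baz07} is not special preenveloping. No such example exists on the precovering side, because definable classes are covering.

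We do not treat perfect rings in general. In particular, we do not know whether (iii)$\Rightarrow$(ii) holds only over left pure semisimple rings.

\section{Filtrations indexed by posets}

Throughout, $R$ is a unital ring and modules are left $R$-modules. Classes of modules are closed under isomorphisms.

\subsection{} A poset $I$ is \emph{well-founded} if it has no infinite strictly descending sequence. Equivalently, the quiver with an arrow $j\to i$ for each $j<i$ is left rooted. The order of such a poset extends to a well-order. A subset $J\subseteq I$ is a \emph{lower set} if $j<i\in J$ implies $j\in J$. A \emph{labelling} of $I$ is a map $\ell:I\to\Q$ with $\ell(j)<\ell(i)$ whenever $j<i$. We call $I$ \emph{rational} if it has a labelling. Rational trees are usually called special, a word which we reserve for precovers. The next lemma goes back to Kurepa.

\subsection{Lemma.}\label{kurepa} A poset is rational if and only if it is a countable union of antichains.

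\begin{proof}
The fibres of a labelling are antichains. Conversely, let $I$ be the disjoint union of antichains $I_0,I_1,\dots$, and suppose that $I_0\cup\dots\cup I_{n-1}$ has been labelled with finitely many values. The permitted labels of an element of $I_n$ form an open interval, which is non-empty by transitivity. Only finitely many intervals occur. We choose a rational in each of them and continue.
\end{proof}

\subsection{} Let $I$ be well-founded. Let $(F_i)_{i\in I}$ be a family of submodules of $F$ with sum $F$, such that $F_j\subseteq F_i$ for $j<i$. For a lower set $J$ put $F_J=\sum_{j\in J}F_j$, and put $F_{<i}=\sum_{j<i}F_j$. The family is a \emph{filtration of shape $I$} if
$$F_i\cap F_J=F_{<i}$$
whenever $J$ is a lower set and $i$ is minimal in $I\setminus J$. Its \emph{factors} are the modules $F_i/F_{<i}$. If each is isomorphic to a member of $\Ss$, we speak of an \emph{$\Ss$-filtration}. For an ordinal $I$ this is the usual notion, and $F$ is then called \emph{$\Ss$-filtered}. For an antichain it is a direct sum decomposition.

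A filtration is \emph{rational} if its shape is. Given a labelling $\ell$ and a lower set $\Lambda\subseteq\Q$, we write $F_{[\Lambda]}=F_{\ell^{-1}(\Lambda)}$. The symbols $F_{[<q]}$ and $F_{[\leq q]}$ have the evident meaning.

\subsection{Lemma.}\label{expansion} Let $(F_i)_{i\in I}$ be an increasing family of submodules with sum $F$. Suppose that, for some well-order $\prec$ extending the order of $I$, we have $F_i\cap\sum_{j\prec i}F_j=F_{<i}$ for all $i$. Fix sets $C_i\subseteq F_i$ of representatives of the non-zero cosets of $F_{<i}$. Then every $x\in F$ has a unique \emph{expansion}
$$x=\sum_{i\in E}c_i,\qquad E\subseteq I\text{ finite},\quad c_i\in C_i.$$
For a lower set $J$, we have $x\in F_J$ if and only if $E\subseteq J$. In particular $F_J\cap F_{J'}=F_{J\cap J'}$ for all lower sets $J,J'$, and the family is a filtration of shape $I$.

\begin{proof}
Let $J$ be a lower set, $i\in J$, and $x\in\sum_{j\in J,\,j\preceq i}F_j$. After subtracting an element of $C_i\cup\{0\}$, we are left with an element of $\sum_{j\in J,\,j\prec i}F_j$. By induction along $\prec$, the element $x$ has an expansion with indices in $\{j\in J\mid j\preceq i\}$.

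Suppose that two expansions of $x$ differ, and let $i$ be the $\prec$-largest index at which they do. The difference of their terms at $i$ lies in $F_i\cap\sum_{j\prec i}F_j=F_{<i}$, which is impossible. The remaining claims follow.
\end{proof}

\subsection{Lemma.}\label{basic} Let $(F_i)_{i\in I}$ be a filtration of $F$ with factors $S_i$, and let $J$ be a lower set.
\begin{enumerate}
\item $F$ has a filtration indexed by an ordinal, with the same factors.
\item Homomorphisms $g_j:F_j\to X$, $j\in J$, which are compatible with the inclusions $F_{j'}\subseteq F_j$ for $j'<j$, extend uniquely to a homomorphism $F_J\to X$.
\item The images of the $F_i$, $i\notin J$, form a filtration of $F/F_J$ with factors $S_i$. Expansions in $F/F_J$ are obtained by deleting the terms indexed by $J$. If $J'\supseteq J$ is a lower set and $J'\setminus J$ is an antichain, then $F_{J'}/F_J\cong\bigoplus_{i\in J'\setminus J}S_i$.
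\item If the $S_i$ are flat and $\mathfrak a$ is a right ideal, then the images of the $F_i$ form a filtration of the abelian group $F/\mathfrak aF$, with factors $S_i/\mathfrak aS_i$.
\end{enumerate}

\begin{proof}
If $i$ is minimal outside a lower set $L$, then $F_{L\cup\{i\}}$ is the pushout of $F_L\leftarrow F_{<i}\to F_i$. Statements (1) and (2) follow by running along a well-order which extends the order of $I$. Statement (3) follows from Lemma \ref{expansion}.

In (4), every $F/F_L$ is flat by (1) and (3). Hence the functor $G=R/\mathfrak a\otimes_R-$ preserves the inclusions $F_L\subseteq F$. By right exactness, $G(F_i)/G(F_{<i})\to G(F_{L\cup\{i\}})/G(F_L)$ is an isomorphism, which is the required condition.
\end{proof}

\section{Precovers and cotorsion pairs}

The facts collected in this section can be found in \cite{GT12}.

\subsection{} For a class $\A$, we denote by $\A^\perp$ and ${}^\perp\A$ its orthogonal classes with respect to $\Ext^1_R$. An \emph{$\A$-precover} of $X$ is a homomorphism $p:A\to X$, with $A\in\A$, through which every homomorphism from a member of $\A$ to $X$ factors. It is a \emph{cover} if every endomorphism $g$ of $A$ with $pg=p$ is invertible. It is \emph{special} if it is onto and $\Ker p\in\A^\perp$. The special precovering classes closed under direct summands are exactly the left halves of complete cotorsion pairs.

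A class is \emph{resolving} if it contains the projectives and is closed under extensions and kernels of epimorphisms. We call it \emph{admissible} if it is precovering and closed under extensions and direct summands.

\subsection{Proposition.}\label{known} Let $\Ss$ be a set and $\A$ a class of modules.
\begin{enumerate}
\item (Eklof) Every $\A$-filtered module lies in ${}^\perp(\A^\perp)$.
\item (Eklof--Trlifaj \cite{ET01}) Every module $X$ embeds in a module $W\in\Ss^\perp$ such that $W/X$ is $\Ss$-filtered.
\item (Enochs) If $\A$ is precovering and closed under direct limits, then it is covering.
\item (Wakamatsu) If $\A$ is closed under extensions, then the kernel of an $\A$-cover lies in $\A^\perp$.
\end{enumerate}

\subsection{Remark.}\label{obstruction} Let $\A$ be closed under direct summands. By Proposition \ref{known}(1), a special $\A$-precover of an $\A$-filtered module splits. So an $\A$-filtered module outside $\A$ has no special $\A$-precover.

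\section{Admissible classes and rational filtrations}

We first show that an admissible class is closed under rational filtrations. We then show that these filtrations are enough to produce precovers.

\subsection{} Fix a class $\A$ and a module $F$. A \emph{module over $F$} is a module with a homomorphism to $F$, and a \emph{morphism over $F$} commutes with these homomorphisms. An \emph{$\A$-monomorphism} is a monomorphism with cokernel in $\A$.

A morphism $f:X\to Y$ over $F$ is \emph{absorbing} if, for every $\A$-monomorphism $U\to V$ over $F$ and every $u:U\to X$ over $F$, the morphism $fu$ extends to a morphism $V\to Y$ over $F$. A composite of morphisms over $F$ is absorbing as soon as one of its factors is.

\subsection{Lemma.}\label{absorb} Let $\A$ be precovering.
\begin{enumerate}
\item Every module $X$ over $F$ has an absorbing $\A$-monomorphism $X\to X^+$.
\item If $\A$ is closed under extensions, then every absorbing morphism is a composite of two absorbing morphisms.
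\end{enumerate}

\begin{proof}
(1) Let $p:X\to F$ be the given map and $e:X\to E$ an embedding into an injective module. Let $Z$ be the cokernel of $(e,p):X\to E\oplus F$. Pulling back along an $\A$-precover $A\to Z$ gives an exact sequence
$$0\longrightarrow X\longrightarrow X^+\longrightarrow A\longrightarrow0,\qquad X^+=(E\oplus F)\times_ZA,$$
and $X^+$ is a module over $F$.

Let $U\to V$ and $u$ be as in the definition. Extend $eu$ to $V\to E$. Together with $V\to F$, this gives a map $V\to E\oplus F$ which restricts to $(e,p)u$ on $U$. The induced map $V/U\to Z$ lifts to $A$. We obtain a morphism $V\to X^+$ over $F$, and it extends $u$.

(2) Let $f:X\to Y$ be absorbing. The composite $X\to X^+\to X^{++}$ is an $\A$-monomorphism, so $f$ extends to $X^{++}\to Y$. Then $f$ is the composite of the absorbing morphisms $X\to X^+$ and $X^+\to X^{++}\to Y$.
\end{proof}

\subsection{Remark.}\label{phi} For a quiver $Q$, the class $\Phi(\A)$ consists of the representations $A$ such that $\bigoplus_{a:j\to i}A(j)\to A(i)$ is an $\A$-monomorphism for every vertex $i$. If $Q$ is left rooted and $\A$ is any precovering class, then $\Phi(\A)$ is precovering. Indeed, given a representation $X$, define recursively $A(i)=(\bigoplus_{a:j\to i}A(j))^+$, formed over $X(i)$. Morphisms from members of $\Phi(\A)$ to $X$ then lift to $A$ one vertex at a time.

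\subsection{Proposition.}\label{closure} Let $\A$ be admissible. Every module with a rational $\A$-filtration belongs to $\A$.

\begin{proof}
Let $(F_i)_{i\in I}$ be an $\A$-filtration of $F$ with a labelling $\ell$. All morphisms below are over $F$.

Start with the absorbing morphism $X_0=0\to0^+=X_1$, and note that $X_1\in\A$. Repeated use of Lemma \ref{absorb}(2) gives a direct system $(X_t)$, indexed by the dyadic rationals in $[0,1]$, in which $X_s\to X_t$ is absorbing for all $s<t$. The lexicographically ordered set $\Q\times\{0,1\}$ is countable, so it embeds in the dyadic rationals of $(0,1)$. Write $Y_q$ and $Z_q$ for the terms corresponding to $(q,0)$ and $(q,1)$. Thus $Y_q\to Z_q$ is absorbing, and there is a transition map $Z_r\to Y_q$ whenever $r<q$.

By well-founded recursion we construct morphisms $g_i:F_i\to Z_{\ell(i)}$ which are compatible with the inclusions and the transition maps. Suppose that the $g_j$ with $j<i$ are given. Since $\ell(j)<\ell(i)$, they define a morphism $F_{<i}\to Y_{\ell(i)}$ by Lemma \ref{basic}(2). As $F_{<i}\to F_i$ is an $\A$-monomorphism, the composite $F_{<i}\to Y_{\ell(i)}\to Z_{\ell(i)}$ extends to $F_i$. Let $g_i$ be such an extension.

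By Lemma \ref{basic}(2) again, the $g_i$ define a morphism $F\to X_1$ over $F$. This is a section of $X_1\to F$, so $F\in\A$.
\end{proof}

\subsection{} For a set $\Ss$ of modules, let $\Rat(\Ss)$ be the class of direct summands of modules with a rational $\Ss$-filtration. For an infinite cardinal $\mu$, a filtration is \emph{$\mu$-small} if each of its indices has at most $\mu$ predecessors.

\subsection{Lemma.}\label{precover} Let $\mu$ be an infinite cardinal with $|R|\leq\mu$ and $|S|\leq\mu$ for all $S\in\Ss$. Every module $X$ has a $\Rat(\Ss)$-precover $p:A\to X$ such that $A$ has a $\mu$-small rational $\Ss$-filtration, in which every index with a projective factor is minimal.

\begin{proof}
For $S\in\Ss$ fix an exact sequence $0\to K_S\to P_S\to S\to0$ with $P_S$ projective and $|P_S|\leq\mu$. Take $K_S=0$ if $S$ is projective.

We construct a continuous chain $(A^\alpha)_{\alpha\leq\mu^+}$ of modules over $X$, with $\mu$-small labelled $\Ss$-filtrations of shapes $I^\alpha$. Each $I^\alpha$ will be a lower set in the later ones. We denote all the maps to $X$ by $p$. Start with $A^0=0$ and $I^0=\emptyset$, and take unions at limit ordinals.

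Given $A^\alpha$, consider the set of all quadruples $i=(S,q,u,v)$, where
\begin{equation}\label{square}
S\in\Ss,\quad q\in\Q,\quad u:K_S\to A^\alpha_{[<q]},\quad v:P_S\to X,\quad pu=v|_{K_S}.
\end{equation}
Let $A^{\alpha+1}$ be the pushout of $A^\alpha\leftarrow\bigoplus_iK_S\to\bigoplus_iP_S$. The maps $v$ extend $p$ to $A^{\alpha+1}$.

For each $i$, let $J_i\subseteq I^\alpha$ be the lower set generated by the indices in the expansions of the elements of $u(K_S)$. It has at most $\mu$ elements, all with labels less than $q$, and it is empty if $S$ is projective. Adjoin $i$ to $I^\alpha$ as a new element, with label $q$ and with set of predecessors $J_i$. Let $A_i$ be the sum of $A^\alpha_{J_i}$ and the image of the $i$th copy of $P_S$. Then $A_i\cap A^\alpha=A^\alpha_{J_i}$, and $A^{\alpha+1}/A^\alpha$ is the direct sum of the modules $A_i/A^\alpha_{J_i}\cong S$. Lemma \ref{expansion}, applied to a well-order which lists the indices stage by stage, shows that we have a filtration at every stage.

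Put $A=A^{\mu^+}$. Any homomorphism $u:K_S\to A_{[<q]}$ has its image in some $A^\alpha_{[<q]}$ with $\alpha<\mu^+$. Hence, for all data as in \eqref{square} with $A$ in place of $A^\alpha$, there is $w:P_S\to A_{[\leq q]}$ with $w|_{K_S}=u$ and $pw=v$.

Now let $f:F\to X$ be given, where $F$ has an $\Ss$-filtration $(F_i)$ with a labelling $\ell$. We recursively construct compatible maps $g_i:F_i\to A_{[\leq\ell(i)]}$ which lift $f$. The $g_j$ with $j<i$ define a map $g:F_{<i}\to A_{[<\ell(i)]}$. Let $S$ be the factor at $i$, and lift $P_S\to S$ to $t:P_S\to F_i$. Then $F_i$ is the pushout of $F_{<i}\leftarrow K_S\to P_S$. Take $w$ as above for $u=gt|_{K_S}$ and $v=ft$. The maps $g$ and $w$ define $g_i$. Together the $g_i$ give a lifting $F\to A$ of $f$. The lifting property passes to direct summands of $F$.
\end{proof}

\subsection{Theorem.}\label{hull} Let $\Ss$ be a set of modules. Then $\Rat(\Ss)$ is the smallest admissible class containing $\Ss$. It is resolving if $R\in\Ss$ and all members of $\Ss$ have projective dimension at most one.

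\begin{proof}
Let $0\to F\to G\to F'\to0$ be exact, where $F$ and $F'$ have rational $\Ss$-filtrations of shapes $I$ and $I'$. The $F_i$ and the inverse images of the $F'_{i'}$ form an $\Ss$-filtration of $G$. Its shape is obtained by placing $I'$ above $I$, and is rational by Lemma \ref{kurepa}. By adding complements, we see that $\Rat(\Ss)$ is closed under extensions. It is precovering by Lemma \ref{precover}. By Proposition \ref{closure}, it lies in every admissible class containing $\Ss$.

Under the last hypotheses, $\Rat(\Ss)$ contains the projectives, and its members have projective dimension at most one by Auslander's Lemma. Let $0\to K\to A\to A'\to0$ be exact with $A,A'\in\Rat(\Ss)$, and let $0\to P_1\to P_0\to A'\to0$ be a projective resolution. The pullback $A\times_{A'}P_0$ gives an exact sequence $0\to P_1\to K\oplus P_0\to A\to0$. Hence $K\in\Rat(\Ss)$.
\end{proof}

\subsection{Theorem.}\label{shape} The following are equivalent for a well-founded poset $I$.
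\begin{enumerate}
\item $I$ is rational.
\item Every admissible class, over every ring, is closed under filtrations of shape $I$.
\item Every resolving admissible class, over every free algebra over a field, is closed under filtrations of shape $I$.
\end{enumerate}

\begin{proof}
Proposition \ref{closure} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

Assume (3). Let $k$ be a field and $R=k\langle x_{ji}\mid j<i\text{ in }I\rangle$. Regard $k$ as a module killed by all the variables. Let $F$ be the module with $k$-basis $(e_i)_{i\in I}$ and
$$x_{ji}e_i=e_j,\qquad x_{ji}e_m=0\quad(m\neq i).$$
The submodules $F_i=\bigoplus_{j\leq i}ke_j$ form a filtration of shape $I$ with factors $k$. Since $R$ is hereditary, the class $\Rat(\{R,k\})$ is resolving and admissible. By (3), $F$ embeds in a module $A$ with a labelled $\{R,k\}$-filtration.

Let $q_i$ be the largest label in the expansion of $e_i$ in $A$, and let $j<i$. The module $A_{[\leq q_i]}/A_{[<q_i]}$ is a direct sum of copies of $R$ and $k$. Since $x_{ji}^2e_i=0$ and $R$ is a domain, the image of $e_i$ has zero components in the copies of $R$. This image is therefore killed by $x_{ji}$. So $e_j\in A_{[<q_i]}$, that is, $q_j<q_i$. Thus $i\mapsto q_i$ is a labelling of $I$.
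\end{proof}

\subsection{Corollary.} Admissible classes are closed under filtrations of countable length, but in general not under filtrations of length $\omega_1$. The statement that all admissible classes are closed under filtrations whose shape is an Aronszajn tree is independent of ZFC.

\begin{proof}
An ordinal is rational if and only if it is countable. Under Martin's Axiom and $2^{\aleph_0}>\aleph_1$, every Aronszajn tree is rational \cite{BMR70}. Under $V=L$ there is a Suslin tree \cite{Jec03}. This is an Aronszajn tree whose antichains are countable, so it is not rational.
\end{proof}

\section{Rings which are not perfect}

Until Theorem \ref{perfect}, let $R$ be a ring which is not left perfect. By Bass's Theorem P \cite{Bas60}, $R$ has an infinite strictly descending chain of principal right ideals. So there are $a_0,a_1,\ldots\in R$ such that, with $b_0=1$ and $b_{n+1}=b_na_n$,
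$$b_0R\supsetneq b_1R\supsetneq b_2R\supsetneq\cdots.$$
We put $\fb=\bigcap_nb_nR$ and $\mu=|R|^{\aleph_0}$. Note that $\mu^{\aleph_0}=\mu\geq2^{\aleph_0}$.

\subsection{The tree module.}\label{tree} Let $2^{<\omega}$ be the set of finite binary sequences and $2^\omega$ the Cantor space. Let $T$ be the module with generators $d_s$ $(s\in2^{<\omega})$ and $y_{\eta,n}$ $(\eta\in2^\omega,\ n<\omega)$, and with relations
\begin{equation}\label{relations}
y_{\eta,n}-a_ny_{\eta,n+1}-d_{\eta|n}=0.
\end{equation}
Clearly $|T|\leq\mu$.

\subsection{Lemma.}\label{treeprop}
\begin{enumerate}
\item $T$ is flat and has projective dimension at most one.
\item If $W\in T^\perp$, then for every family $(x_{\eta,n})$ in $W$ there are $w_{\eta,n},g_s\in W$ such that
$$w_{\eta,n}-a_nw_{\eta,n+1}-g_{\eta|n}=x_{\eta,n}\qquad\text{for all }\eta,n.$$
\item If $A$ is $\{R,T\}$-filtered, then $\bigcap_nb_nA=\fb A$.
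\end{enumerate}

\begin{proof}
The elements $y_{\eta,n}-a_ny_{\eta,n+1}$ of the free module on the $y_{\eta,n}$ are linearly independent: in a linear combination, consider the least $n$ which occurs with a given $\eta$. So \eqref{relations} gives a free resolution of $T$ of length one. This proves (2) and the bound in (1).

For a finite set $B\subseteq2^\omega$, let $T_B$ be the module presented by all the $d_s$ and by the generators and relations with $\eta\in B$. Choose $m$ such that the sequences $\eta|m$, $\eta\in B$, are distinct. The relations serve exactly to eliminate the generators $d_{\eta|n}$ with $n\geq m$ and $y_{\eta,n}$ with $n<m$. Hence $T_B$ is free. By the linear independence above, $T_B\to T$ is injective. Its cokernel is a direct sum of copies of the flat module
$$\varinjlim\,(R\xrightarrow{\ \cdot a_0\ }R\xrightarrow{\ \cdot a_1\ }\cdots).$$
Thus $T$ is a directed union of free pure submodules. It follows that $T$ is flat, and that (3) holds for $T$, since it holds for free modules.

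Let $(A_\alpha)$ be a continuous chain with union $A$ and with factors $R$ or $T$. Its members are pure in $A$. Suppose that $(\bigcap_nb_nA)\setminus\fb A$ is non-empty, and let $\alpha$ be least such that $A_{\alpha+1}$ contains an element $x$ of this set. By purity $x\in\bigcap_nb_nA_{\alpha+1}$, so its image in $S=A_{\alpha+1}/A_\alpha$ lies in $\fb S$. Subtracting an element of $\fb A_{\alpha+1}$ moves $x$ into $A_\alpha$. This contradicts the choice of $\alpha$.
\end{proof}

For a module $W$, let $\widehat W=\varprojlim W/b_nW$, where the quotients are discrete abelian groups. This is a completely metrizable topological group, in which the image of $W$ is dense. The next lemma says that if $W\in T^\perp$, then this image is too large to lie in a proper $F_\sigma$ subgroup.

\subsection{Lemma.}\label{baire} Let $W\in T^\perp$. Let $N_0,N_1,\dots$ be closed subsets of $\widehat W$ whose union $H$ is a subgroup containing the image of $b_rW$ for some $r$. Then some $N_m$ contains the image of a coset $w+b_nW$, with $w\in W$ and $n<\omega$.

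\begin{proof}
We claim that $H$ contains the kernel of $\widehat W\to W/b_rW$. An element of this kernel has the form $z=\sum_{n\geq r}b_nx_n$ with $x_n\in W$. Suppose that $z\notin H$.

Choose a subset $P\subseteq2^\omega$ which is not a countable union of closed sets. Put $x_{\eta,n}=x_n$ if $\eta\notin P$ and $n\geq r$, and put $x_{\eta,n}=0$ otherwise. Take $w_{\eta,n}$ and $g_s$ from Lemma \ref{treeprop}(2). The map
$$\gamma:2^\omega\longrightarrow\widehat W,\qquad\gamma(\eta)=\sum_{n\geq r}b_ng_{\eta|n},$$
is continuous. Multiplying the equations by $b_n$ and summing over $n\geq r$, we find in $\widehat W$ that
$$b_rw_{\eta,r}-\gamma(\eta)=\begin{cases}0,&\eta\in P,\\ z,&\eta\notin P.\end{cases}$$
Hence $P=\gamma^{-1}(H)=\bigcup_m\gamma^{-1}(N_m)$, a contradiction.

So $H$ is open. By the Baire Category Theorem, some $N_m$ has non-empty interior. Since the image of $W$ is dense, the assertion follows.
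\end{proof}

\subsection{Proposition.}\label{small} Let $A$ have a $\mu$-small rational $\{R,T\}$-filtration, let $W\in T^\perp$, and let $f:W\to A$ be a homomorphism. Then, for some $n$, the image of $b_nW$ in $A/\fb A$ has cardinality at most $\mu$.

\begin{proof}
Let $I$ be the shape of the filtration and $\ell$ a labelling. By Lemma \ref{basic}(4), the group $\bar A=A/\fb A$ has an induced filtration of shape $I$, with factors of cardinality at most $\mu$. Let $\bar f:W\to\bar A$ be the induced map, and suppose that $|\bar f(b_nW)|>\mu$ for all $n$. Put
$$\Lambda_n=\{q\in\Q\mid\text{the image of }b_nW\text{ in }\bar A/\bar A_{[<q]}\text{ has cardinality}>\mu\}.$$
These are lower sets of $\Q$, and $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$. They are non-empty, because $\bar A$ embeds in $\prod_q\bar A/\bar A_{[<q]}$ and $\mu^{\aleph_0}=\mu$.

For each pair $(n,q)$ with $q\notin\Lambda_n$, choose at most $\mu$ elements of $A$ which represent the image of $b_nW$ in $\bar A/\bar A_{[<q]}$. As the filtration is $\mu$-small, all these elements lie in $A_J$ for a lower set $J$ with $|J|\leq\mu$. By Lemma \ref{expansion}, $|A_J|\leq\mu$. We replace $A$ by $A/A_J$, which does not change the sets $\Lambda_n$. Now $\bar f(b_nW)\subseteq\bar A_{[<q]}$ for all $q\notin\Lambda_n$. By Lemma \ref{expansion}, this means that
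\begin{equation}\label{level}
\bar f(b_nW)\subseteq\bar A_{[\Lambda_n]}\qquad\text{for all }n.
\end{equation}
Put $\Lambda=\bigcap_n\Lambda_n$, and fix representatives defining expansions in $\bar A$.

\medskip
\emph{Case 1: $\Lambda_n\neq\Lambda$ for all $n$.} By \eqref{level}, there are continuous homomorphisms
$$\varphi_n:\widehat W\longrightarrow W/b_nW\longrightarrow\bar A/\bar A_{[\Lambda_n]}$$
to discrete groups. Let $N_m$ be the closed set of those $z$ for which the expansion of every $\varphi_n(z)$ has at most $m$ terms. The expansion of $\varphi_n(z)$ arises from that of $\varphi_{n+1}(z)$ by deleting terms. Hence $z\in\bigcup_mN_m$ if and only if a single element of $\bar A$ represents all the $\varphi_n(z)$. This union is therefore a subgroup containing the image of $W$.

For $w\in W$, let $t(w)$ be the number of terms with label outside $\Lambda$ in the expansion of $\bar f(w)$. The image of $w$ lies in $N_m$ if and only if $t(w)\leq m$. By Lemma \ref{baire}, $t$ is bounded on some coset of some $b_nW$. Choose $w$ in this coset with $t(w)$ maximal. Then choose $r\geq n$ such that the $t(w)$ terms in question have labels outside $\Lambda_r$.

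Since $\Lambda_r\neq\Lambda$, the definition of $\Lambda_r$ provides $x\in b_rW$ with $\bar f(x)\notin\bar A_{[\Lambda]}$. The elements $\bar f(w+x)$ and $\bar f(w)$ are congruent modulo $\bar A_{[\Lambda_r]}$, but not modulo $\bar A_{[\Lambda]}$. So their expansions have the same terms with labels outside $\Lambda_r$, and that of $\bar f(w+x)$ has a further term with label in $\Lambda_r\setminus\Lambda$. Thus $t(w+x)>t(w)$, a contradiction.

\medskip
\emph{Case 2: $\Lambda_r=\Lambda$ for some $r$.} We first find lower sets $J_0\subseteq J_1\subseteq\cdots$ with union $\ell^{-1}(\Lambda)$ such that
\begin{equation}\label{escape}
\bar f(b_nW)\not\subseteq\bar A_{J_m}\qquad\text{for all }m,n.
\end{equation}
If $\Lambda$ has no largest element, take an increasing cofinal sequence $(q_m)$ in $\Lambda$, and let $J_m$ consist of the indices with label less than $q_m$.

Suppose that $\Lambda$ has a largest element $q$. Then $\bar A_{[\Lambda]}/\bar A_{[<q]}$ is the direct sum of the factors with label $q$. For $n\geq r$, the image of $b_nW$ in this sum has cardinality greater than $\mu$, so it has non-zero projections to infinitely many summands. Choose distinct indices $i_n$, $n\geq r$, with label $q$, such that $b_nW$ has a non-zero projection to the summand at $i_n$. The sets $J_m=\ell^{-1}(\Lambda)\setminus\{i_n\mid n\geq\max(m,r)\}$ are lower sets, and they satisfy \eqref{escape}.

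Now let $N_m$ be the intersection, over all $n$, of the kernels of the maps
$$\widehat W\longrightarrow W/b_nW\longrightarrow A/(A_{J_m}+b_nA).$$
The $N_m$ form an increasing sequence of closed subgroups. By Lemma \ref{treeprop}(3), applied to $A/A_{J_m}$, the image of $w\in W$ lies in $N_m$ if and only if $\bar f(w)\in\bar A_{J_m}$. By \eqref{level}, the union of the $N_m$ contains the image of $b_rW$. By Lemma \ref{baire}, one of the subgroups $N_m$ contains the image of a coset of some $b_nW$, and hence the image of $b_nW$. This contradicts \eqref{escape}.
\end{proof}

\subsection{}\label{W} Fix a cardinal $\kappa>\mu$. By Proposition \ref{known}(2), there is a module $W\in T^\perp$ containing $R^{(\kappa)}$ such that $W/R^{(\kappa)}$ is $\{T\}$-filtered. In particular, $W$ is $\{R,T\}$-filtered and $R^{(\kappa)}$ is pure in $W$.

\subsection{Theorem.}\label{perfect} A ring $R$ is left perfect if and only if every resolving admissible class of flat modules is special precovering.

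\begin{proof}
Over a left perfect ring, the only resolving class of flat modules is the class of projectives.

Let $R$ not be left perfect, and put $\A=\Rat(\{R,T\})$. By Theorem \ref{hull} and Lemma \ref{treeprop}(1), this is a resolving admissible class of flat modules. By Remark \ref{obstruction}, it is enough to show that the module $W$ of \ref{W} does not belong to $\A$.

Suppose that it does. Then the precover $A\to W$ of Lemma \ref{precover} splits. So $R^{(\kappa)}\subseteq W\subseteq A$ are pure inclusions, and $(R/\fb)^{(\kappa)}$ embeds in $A/\fb A$. For every $n$, the image of $b_nW$ in $A/\fb A$ contains $(b_nR/\fb)^{(\kappa)}$. As $b_nR\neq\fb$, this group has at least $\kappa$ elements. This contradicts Proposition \ref{small}.
\end{proof}

\section{Hereditary rings and quiver representations}

In this section we show that, over a hereditary ring, the obstruction of Remark \ref{obstruction} is the only one. We then determine the finite quivers for which it occurs.

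\subsection{Proposition.}\label{hereditary} Let $R$ be left hereditary, and let $\A$ be an admissible class containing $R$.
\begin{enumerate}
\item $\A$ is closed under submodules.
\item $\A$ is special precovering if and only if it contains all $\A$-filtered modules.
\end{enumerate}
In particular, a cotorsion pair over $R$ is complete as soon as its left class is precovering.

\begin{proof}
By Proposition \ref{closure}, $\A$ is closed under direct sums.

(1) Let $X\subseteq A\in\A$, and write $X=P/K$ with $P$ free. The map $\Ext^1(A,K)\to\Ext^1(X,K)$ is onto, so there is a module $V\supseteq P$ with $V/K\cong A$. Let $K\to K^+$ be an absorbing $\A$-monomorphism over the zero module. It extends to $V$, and hence to $P$. The pushout of $P\leftarrow K\to K^+$ is therefore isomorphic to $K^+\oplus X$. It is also an extension of $K^+/K$ by $P$. So $X\in\A$.

(2) One implication is Remark \ref{obstruction}. For the other, let $p:A\to X$ be a precover with kernel $K$. It is onto. For every submodule $K'\subseteq K$ outside $\A^\perp$, choose $S_{K'}\in\A$ with $\Ext^1(S_{K'},K')\neq0$, and let $S\in\A$ be the direct sum of these modules. Then every submodule of $K$ which lies in $S^\perp$ lies in $\A^\perp$.

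Embed $K$ in $K_1\in S^\perp$ with $K_1/K$ an $\{S\}$-filtered module. The pushout gives an exact sequence $0\to K_1\to A_1\to X\to0$ with $A_1\in\A$. Let $g:A_1\to A$ be a morphism over $X$. Then
$$0\longrightarrow g(K_1)\longrightarrow g(A_1)\longrightarrow X\longrightarrow0$$
is exact, and $g(A_1)\in\A$ by (1). Since $S^\perp$ is closed under quotients, the submodule $g(K_1)$ of $K$ lies in $S^\perp$, and hence in $\A^\perp$.
\end{proof}

From now on $k$ is a field and $D=k[x]$. We identify $\Rep(Q,k)$, for a finite quiver $Q$, with the category of modules over the hereditary algebra $kQ$. A connected finite quiver which is not Dynkin has a Euclidean subquiver, not necessarily full. Here we count as Euclidean all quivers whose underlying graph is a cycle, including the loop.

\subsection{Lemma.}\label{embedding} Let $Q'$ be a Euclidean quiver. There are a vertex $e$ and an exact fully faithful functor $\iota:D\Mod\to\Rep(Q',k)$ with $\iota(N)(e)=N$, such that $\iota$ commutes with direct limits and its essential image is closed under extensions.

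\begin{proof}
If the underlying graph is a cycle, place $N$ at every vertex, multiplication by $x$ on one arrow, and the identity on the other arrows. The essential image consists of the representations in which these other arrows are invertible.

Otherwise, let $e$ be an extending vertex. It is joined by a single arrow to a vertex $e'$ of the Dynkin quiver $Q''=Q'\setminus\{e\}$. By Gabriel's Theorem \cite{Gab72}, $Q''$ has an indecomposable representation $X$ whose dimension vector is the highest root. We have $\operatorname{End}(X)=k$, $\Ext^1(X,X)=0$ and $X(e')\cong k^2$. Let $\iota(N)$ be $X\otimes_kN$ on $Q''$ and $N$ at $e$. On the remaining arrow, take the map $N\to N^2$ or $N^2\to N$ with components $1$ and $x$. The functor $\iota$ is fully faithful because $\Hom(X\otimes_kN,X\otimes_kN')=\Hom_k(N,N')$. Its essential image consists of the representations whose restriction to $Q''$ is a direct sum of copies of $X$, and in which the first component of the remaining arrow is invertible.

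In both cases, closure under extensions follows from the Five Lemma, together with $\Ext^1(X,X)=0$ in the second case. The other claims are clear.
\end{proof}

\subsection{Theorem.}\label{dynkin} The following are equivalent for a finite connected quiver $Q$.
\begin{enumerate}
\item $Q$ is Dynkin.
\item Every admissible class in $\Rep(Q,k)$ containing the projectives is special precovering.
\item Every resolving admissible class in $\Rep(Q,k)$ is special precovering.
\end{enumerate}

\begin{proof}
If $Q$ is Dynkin, then every representation is a direct sum of finite dimensional ones \cite{Gab72,RT74}, so pure epimorphisms split. An admissible class is closed under direct sums and direct summands, and hence under direct limits. Now (2) follows from Proposition \ref{known}(3) and (4). The implication (2)$\Rightarrow$(3) is clear.

Suppose that $Q$ is not Dynkin, and let $Q'$ be a Euclidean subquiver. Take $\iota$ and $e$ from Lemma \ref{embedding}, and regard each $\iota N$ as a representation of $Q$ by extending it by zero. We apply Section 5 to the ring $D$ with $a_n=x$, so that $b_n=x^n$ and $\fb=0$. Let $\mu$, $T$ and $W$ be as defined there. By Theorem \ref{hull}, the class
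$$\A=\Rat(\{kQ,\iota D,\iota T\})$$
is resolving and admissible. The representation $\iota W$ is $\A$-filtered. By Remark \ref{obstruction}, it remains to show that $\iota W\notin\A$.

Suppose that $\iota W\in\A$. Then it embeds in its precover $A$ from Lemma \ref{precover}. The indices with factor $kQ$ are minimal, so they define a projective subrepresentation $P\subseteq A$. The quotient $A/P$ has a $\mu$-small rational $\{\iota D,\iota T\}$-filtration. After restriction to $Q'$, this quotient and all the terms of its filtration lie in the essential image of $\iota$, since that image is closed under extensions and direct limits. Evaluating at $e$, we obtain a $D$-module $A'$ with a $\mu$-small rational $\{D,T\}$-filtration. The composite $\iota W\to A/P$ induces a $D$-linear map $f:W\to A'$.

By Proposition \ref{small}, $|x^nf(W)|\leq\mu$ for some $n$. As $A'$ is torsion-free, $|f(W)|\leq\mu$. Let $L=\Ker f$. Then $\iota L$ embeds in $P$, so it is projective. Since $\iota$ is exact and fully faithful, $L$ is a projective $D$-module, and hence free.

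Write $W=W_0+L$ with $|W_0|\leq\mu$. Split a basis of $L$ so that $L=L_0\oplus L_1$, with $W_0\cap L\subseteq L_0$ and $|L_0|\leq\mu$. Then $W=(W_0+L_0)\oplus L_1$. Since $|W|>\mu$, the free module $L_1$ has rank greater than $\mu$, and it lies in $T^\perp$. This contradicts Proposition \ref{small}, applied to the identity of $L_1$.
\end{proof}

We end with a consequence for derived categories. Write $\U^{\perp_0}$ and ${}^{\perp_0}\U$ for the $\Hom$-orthogonal classes of $\U\subseteq\mathbf D(R)$. The left half $\U$ of a co-t-structure satisfies $\U={}^{\perp_0}(\U^{\perp_0})$.

\subsection{Corollary.} Let $R$ be a left hereditary ring which is not left perfect, or the path algebra of a finite connected non-Dynkin quiver. Then $\mathbf D(R)$ has a precovering subcategory $\U$, closed under extensions, coproducts, direct summands and the shift $[-1]$, which is not the left half of a co-t-structure.

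\begin{proof}
The proofs of Theorems \ref{perfect} and \ref{dynkin} give a resolving admissible class $\A$ with $\A\neq{}^\perp(\A^\perp)$. Let $\U$ consist of the complexes $U$ with $H^nU=0$ for $n<0$ and $H^0U\in\A$. It is closed under extensions by Proposition \ref{hereditary}(1), and the other closure properties are clear.

Every complex is isomorphic in $\mathbf D(R)$ to the sum of its shifted cohomology modules. So it has the form $Y'\oplus N[1]\oplus M\oplus Y''$, where $M$ and $N$ are modules, $Y'$ has cohomology in degrees $\leq-2$, and $Y''$ has cohomology in degrees $\geq1$. We have $Y'\in\U^{\perp_0}$ and $Y''\in\U$. For $U\in\U$,
$$\Hom(U,N[1])=\Ext^1(H^0U,N),\qquad\Hom(U,M)\cong\Hom(H^0U,M)\oplus\Ext^1(H^1U,M).$$
For a module $X$, let $A_X\to X$ be an $\A$-precover, and let $\Sigma X$ be the cokernel of an embedding of $X$ into an injective module. The formulas show that the natural maps $A_{\Sigma N}\to N[1]$ and $A_M\oplus(\Sigma M)[-1]\to M$ are $\U$-precovers. So $\U$ is precovering.

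If $Y\in\U^{\perp_0}$, then $H^nY=0$ for $n\geq0$, and $H^{-1}Y\in\A^\perp$. Hence every module in ${}^\perp(\A^\perp)$ belongs to ${}^{\perp_0}(\U^{\perp_0})$, and this class is strictly larger than $\U$.
\end{proof}

\begin{thebibliography}{WWZ26}

\bibitem[AR91]{AR91} Auslander, M. \& Reiten, I. (1991). Applications of contravariantly finite subcategories. Adv. Math. 86, 111--152.

\bibitem[Bas60]{Bas60} Bass, H. (1960). Finitistic dimension and a homological generalization of semi-primary rings. Trans. Amer. Math. Soc. 95, 466--488.

\bibitem[BMR70]{BMR70} Baumgartner, J., Malitz, J. \& Reinhardt, W. (1970). Embedding trees in the rationals. Proc. Nat. Acad. Sci. U.S.A. 67, 1748--1753.

\bibitem[Baz07]{Baz07} Bazzoni, S. (2007). Cotilting and tilting modules over Pr\"ufer domains. Forum Math. 19, 1005--1027.

\bibitem[DLLX21]{DLLX21} Di, Z., Li, L., Liang, L. \& Xu, F. (2021). Completeness of induced cotorsion pairs in representation categories of rooted quivers. arXiv:2102.05826.

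\bibitem[ET01]{ET01} Eklof, P. C. \& Trlifaj, J. (2001). How to make Ext vanish. Bull. London Math. Soc. 33, 41--51.

\bibitem[FGHT13]{FGHT13} Fu, X. H., Guil Asensio, P. A., Herzog, I. \& Torrecillas, B. (2013). Ideal approximation theory. Adv. Math. 244, 750--790.

\bibitem[FH16]{FH16} Fu, X. H. \& Herzog, I. (2016). Powers of the phantom ideal. Proc. London Math. Soc. 112, 714--752.

\bibitem[Gab72]{Gab72} Gabriel, P. (1972). Unzerlegbare Darstellungen I. Manuscripta Math. 6, 71--103.

\bibitem[GT12]{GT12} G\"obel, R. \& Trlifaj, J. (2012). Approximations and Endomorphism Algebras of Modules. Second edition, De Gruyter.

\bibitem[HZ26]{HZ26} He, J. \& Zhang, Y. (2026). Object ideals and idempotent completeness. arXiv:2611.07505.

\bibitem[HJ19]{HJ19} Holm, H. \& J{\o}rgensen, P. (2019). Cotorsion pairs in categories of quiver representations. Kyoto J. Math. 59, 575--606.

\bibitem[Jec03]{Jec03} Jech, T. (2003). Set Theory. Third millennium edition, Springer.

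\bibitem[MRV14]{MRV14} Makkai, M., Rosick\'y, J. \& Vok\v{r}\'{\i}nek, L. (2014). On a fat small object argument. Adv. Math. 254, 49--68.

\bibitem[Nee10]{Nee10} Neeman, A. (2010). Some adjoints in homotopy categories. Ann. of Math. 171, 2143--2155.

\bibitem[Oda19]{Oda19} Odaba\c{s}{\i}, S. (2019). Completeness of the induced cotorsion pairs in categories of quiver representations. J. Pure Appl. Algebra 223. arXiv:1711.00559.

\bibitem[RW26]{RW26} Ren, J. \& Wang, Y. (2026). A parity obstruction to completeness of object cotorsion pairs. arXiv:2609.18681.

\bibitem[RT74]{RT74} Ringel, C. M. \& Tachikawa, H. (1974). QF-3 rings. J. Reine Angew. Math. 272, 49--72.

\bibitem[\v{S}ar18]{Sar18} \v{S}aroch, J. (2018). Approximations and Mittag-Leffler conditions: the tools. Israel J. Math. 226, 737--756.

\bibitem[ST14]{ST14} Sl\'avik, A. \& Trlifaj, J. (2014). Approximations and locally free modules. Bull. London Math. Soc. 46, 76--90.

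\bibitem[WWZ26]{WWZ26} Wang, Q., Wang, Y. \& Zhu, H. (2026). A counterexample to the open question on object ideals. arXiv:2609.14382.

\end{thebibliography}
\end{document}
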